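\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lg}{{}^L\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ut}{\tilde{U}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
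\DeclareMathOperator{\id}{id}

\title{A short proof of the Feigin--Frenkel theorem\\ with $n$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\noindent
We give a short proof of Casarin's theorem that, at the critical level, the center of the completed enveloping algebra of an affine algebra with $n$ singularities is the algebra of functions on opers over the $n$-pointed disk, compatibly with derivations and with factorization. Modulo any power of the maximal ideal of the base, the $n$-pointed disk is the ordinary pointed disk. Centrality, equivariance and generation of the center can therefore be read off from the one-point theorem. The only further ingredients are a recursion for normally ordered products and the Kostant section.

\tableofcontents

\section{Introduction}

Fortuna, Lombardo, Maffei and Melani \cite{FLMM}, for $\mathfrak{sl}_2$ and $n=2$, and then Casarin \cite{Cas}, in general, identified the following two algebras:
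\begin{enumerate}
\item the center, at the critical level, of the completed enveloping algebra of the affine algebra with $n$ moving singularities;
\item the functions on opers, for the Langlands dual Lie algebra, over the $n$-pointed disk.
\end{enumerate}
Casarin and Maffei \cite{CM1,CM2} later gave a second proof, valid on any smooth curve. Here we deduce the theorem of \cite{Cas} from the one-point theorem by a much shorter argument.

\subsection{Main objects and statement}

Fix a simple complex Lie algebra $\g$ of rank $\ell$. Let $\kappa_c$ be $-\frac12$ times its Killing form, and let $\Lg$ be its Langlands dual. Put
\[
A_n=\C[[a_1,\dots,a_n]],\qquad \varphi_n=\prod_{i=1}^n(t-a_i),\qquad R_n=A_n[[t]],\qquad K_n=R_n[\varphi_n^{-1}].
\]
The submodules $\varphi_n^NR_n$ define the topology of $K_n$, and $D_n=\Spec K_n$ is the $n$-pointed disk. Write $\int f$ for the sum of the residues of $f\,dt$ at the $a_i$. The affine algebra with $n$ singularities is $\g\otimes K_n\oplus A_n\mathbf 1$, with $\mathbf 1$ central and
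\begin{equation}\label{bracket}
[X\otimes f,X'\otimes g]=[X,X']\otimes fg+\kappa_c(X,X')\Big(\int g\,\partial_tf\Big)\mathbf 1 .
\end{equation}
Set $\mathbf 1=1$ in its enveloping algebra over $A_n$, and complete along the left ideals generated by the $\g\otimes\varphi_n^NR_n$. We denote the center of this completion by $Z_n$.

The same construction over $\C((t))$ gives an algebra $\Ut_0$ with center $Z_0$. The subscript $0$ will always refer to this classical case, and $D^*=\Spec\C((t))$.

\begin{thm}[Feigin--Frenkel \cite{FF}]\label{FF}
There is a canonical $\Der\C((t))$-equivariant isomorphism of topological algebras $\Phi_0:\C[\Op_{\Lg}(D^*)]\to Z_0$.
\end{thm}

Taking this as known, we prove the main theorem of \cite{Cas}.

\begin{thm}\label{main}
For every $\g$ and every $n\ge1$ there is a canonical isomorphism of topological $A_n$-algebras
\[
\Phi:A_n[\Op_{\Lg}(D_n)]\longrightarrow Z_n .
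\]
It commutes with $\Der K_n$. The centers form a factorization algebra, and $\Phi$ is an isomorphism of factorization algebras.
\end{thm}

The first two assertions are Theorem \ref{opers}, and the last one is Theorem \ref{fact}. The map is canonical in a precise sense: it is the only one that reduces to $\Phi_0$ modulo every power of the maximal ideal $\m\subset A_n$.

\subsection{Outline of the proof}

Over $C_r=A_n/\m^r$ the $a_i$ are nilpotent. Hence $K_n$ becomes $C_r((t))$, with its usual topology and residue, and the completed enveloping algebra becomes $C_r\otimes\Ut_0$. These reductions separate elements, so \emph{every identity can be checked in the one-point theory}. This is Section 2.

In Section 3 we write down the candidate generators of $Z_n$ by the usual recursion for normally ordered products. We prove no commutation relation for them. They reduce to the classical Segal--Sugawara operators, so they are central.

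By the same reduction, every central element is congruent to a polynomial in these generators modulo $\m^r$ and modulo any open left ideal. In Section 4 the Kostant section shows that the polynomials form a direct summand, and this removes the error in $\m^r$. Section 5 obtains equivariance by reduction once more. Section 6 obtains factorization from a cancellation of two terms in the recursion.

\subsection{On our assumptions and sources}

Apart from textbook algebra we use Theorem \ref{FF}, in the explicit form recalled in \S\ref{central}, Kostant's section, and the standard facts on the canonical form of an oper. No result of \cite{FLMM,Cas,CM1,CM2} is used.

The proof in \cite{Cas} builds a theory of local distributions on $K_n$, including Dong's lemma and a vertex algebra structure. It then constructs a completed enveloping algebra of a vertex algebra over $K_n$, and computes the invariants of $n$-point jet schemes. The proof in \cite{CM2} rests on the chiral algebras of fields constructed in \cite{CM1}, and proceeds by induction on the number of points, using factorization. None of these steps is needed below. On the other hand, we do not treat the arbitrary curves of \cite{CM2}. That paper also mentions an approach of Raskin through chiral algebras, for which it gives no reference and with which we cannot compare ours.

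Several ingredients come from earlier work. Normally ordered products over $K_n$, and the generators they produce, are due to \cite{FLMM} for $n=2$ and to \cite{Cas} in general. Our dual bases extend those of \cite[\S1]{FLMM}. The study of the center through symbols in the quotients $M_N$ goes back to \cite[\S3.7]{BD}, and the Kostant section is used for injectivity in \cite{Cas}. The insensitivity of a formal disk to nilpotent motions of its points is the mechanism behind the connection on a factorization algebra \cite[\S3.4]{BDchiral}. The specialization $a_i=0$ appears in both \cite{FLMM} and \cite{Cas}. Our contribution is to use all of its infinitesimal thickenings, together with the splitting of Proposition \ref{split}, in place of the constructions listed above.

\section{Algebraic preliminaries}

Let $B$ be a commutative $\C$-algebra and let $\varphi=\prod_{i=1}^n(t-a_i)$ with $a_i\in B$ and $n\geq1$. All constructions in this section depend on the pair $(B,\varphi)$. The classical case is $(\C,t)$.

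\subsection{Series and residues}

For a $B$-module $M$ put
\[
R(M)=\varprojlim_m M[t]/\varphi^mM[t],\qquad K(M)=R(M)[\varphi^{-1}],\qquad R=R(B),\qquad K=K(B).
\]
For $(A_n,\varphi_n)$, Weierstrass division gives $R=R_n$ and $K=K_n$. As for ordinary Laurent series, $\partial=\partial_t$ acts on $K(M)$, and a bilinear map $M\times M'\to M''$ induces a product $K(M)\times K(M')\to K(M'')$.

An element of $K(M)/R(M)=M[t,\varphi^{-1}]/M[t]$ can be expanded in powers of $t^{-1}$. We define $\int:K(M)\to M$ to be the coefficient of $t^{-1}$. It kills derivatives, and on $K_n$ it is the sum of the residues at the $a_i$. By Euclidean division, each $f\in K$ is uniquely a sum $f_\reg+f_\pol$, where $f_\reg\in R$ and $f_\pol\in B[t,\varphi^{-1}]$ vanishes at infinity.

Extend the indices of the $a_i$ periodically to $\Z$, and define the Newton basis by
\[
e_0=1,\qquad e_{k+1}=(t-a_{k+1})e_k,\qquad e_k^*=1/e_{k+1}\qquad(k\in\Z).
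\]

\begin{lemma}\label{dual}
Let $m\in\Z$. The $e_k$ with $k<mn$ form a basis of $K/\varphi^mR$. For every $M$, the map
\[
\varphi^{-m}R(M)\to\Hom_B(K/\varphi^mR,M),\qquad y\mapsto\Big(f\mapsto\int yf\Big),
\]
is bijective, with inverse $\alpha\mapsto\sum_{k<mn}\alpha(e_k)e_k^*$. We say that this series \emph{represents} $\alpha$.
\end{lemma}

\begin{proof}
For $0\le j<n$, both $\varphi^{-m}e_{mn+j}$ and $\varphi^me^*_{mn-1-j}$ are monic polynomials of degree $j$. This holds for every $m$. It gives the first assertion, and it shows that every element of $\varphi^{-m}R(M)$ is uniquely a series $\sum_{k<mn}x_ke_k^*$ with $x_k\in M$. Finally, $e_je_k^*$ is a polynomial if $j>k$, equals $(t-a_{k+1})^{-1}$ if $j=k$, and is $O(t^{-2})$ at infinity if $j<k$. So $\int e_je_k^*=\delta_{jk}$.
\end{proof}

\subsection{Enveloping algebras}

Define the Lie algebra $\g\otimes K\oplus B\mathbf 1$ by \eqref{bracket}, and let $U'$ be its enveloping algebra over $B$ modulo $\mathbf 1-1$. For $N\ge1$ set
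\[
M_N=U'/U'(\g\otimes\varphi^NR),\qquad \Ut=\varprojlim_N M_N,\qquad U_N=\ker(\Ut\to M_N).
\]
For $m\geq0$ we have $[\g\otimes\varphi^{N+m}R,\g\otimes\varphi^{-m}R]\subset\g\otimes\varphi^NR$. So $\Ut$ is a complete topological algebra, and the $U_N$ are left ideals. The case $m=0$ shows that, besides the left action of $\g\otimes K$, the module $M_N$ carries an action of $\g\otimes R/\varphi^NR$ by \emph{right} multiplication.

The PBW theorem holds for every Lie algebra over a $\mathbb Q$-algebra \cite{Cohn}. It gives
\[
\gr M_N=\Sym_B(\g\otimes K/\varphi^NR).
\]
Thus $M_N$ is free over $B$. A basis is given by the ordered monomials in the $X\otimes e_k$, where $k<Nn$ and $X$ runs over a basis of $\g$. Both actions induce multiplication on $\gr M_N$.

For limits $E=\varprojlim E_N$ and $E'=\varprojlim E'_N$ of discrete quotients, we write $E\hot_BE'=\varprojlim E_N\otimes_BE'_N$. Base rings are always discrete. Two operations on the pair $(B,\varphi)$ will be used repeatedly.

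\begin{itemize}
\item \textbf{Base change.} A homomorphism $B\to B'$ respects the PBW bases. So the module $M_N$ of $(B',\varphi)$ is $B'\otimes_BM_N$, and its completed enveloping algebra is $B'\hot_B\Ut$.
\item \textbf{Change of equation.} Suppose that each of $\varphi$ and $\psi$ divides a power of the other. Then $(B,\varphi)$ and $(B,\psi)$ have the same $R(M)$ and $K(M)$, the same topology, the same residue and the same polar parts. Hence they have the same $\Ut$.
\end{itemize}

\subsection{Reduction to one singularity}

Write $A=A_n$ and $C_r=A/\m^r$. In $C_r[t]$ we have $(\varphi_n-t^n)^r=0$, so $t$ divides $\varphi_n^r$ and $\varphi_n$ divides $t^{nr}$. Base change to $C_r$, followed by a change of equation from $\varphi_n$ to $t$, therefore gives continuous homomorphisms
\[
\pi_r:K_n\to C_r((t))=C_r\otimes\C((t)),\qquad \pi_r:\Ut\to C_r\otimes\Ut_0 .
\]
No completion of the tensor products is needed, since $C_r$ is finite dimensional. The first map is surjective, because $A[[t]]\to C_r[[t]]$ is.

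\begin{lemma}\label{reduction}
Let $u\in\Ut$, for the pair $(A,\varphi_n)$. If $\pi_r(u)=0$ for all $r$, then $u=0$. Moreover, $u\in Z_n$ if and only if $\pi_r(u)\in C_r\otimes Z_0$ for all $r$.
\end{lemma}

\begin{proof}
The map $\pi_r$ is the limit of the surjections $M_N\to M_N/\m^rM_N$, so it has dense image. Since $M_N$ is free, $\bigcap_r\m^rM_N=0$, which proves the first assertion. Applying that assertion to commutators gives the ``if'' part of the second. The ``only if'' part follows from density, since the center of $C_r\otimes\Ut_0$ is $C_r\otimes Z_0$.
\end{proof}

\section{Fields on \texorpdfstring{$K_n$}{Kn}}

\subsection{Normally ordered products}

Let $(B,\varphi)$ be arbitrary and fix $N\ge1$. We write $z$ for the variable of a series whose coefficients involve $t$. For $X\in\g$ put
\begin{align*}
X_+&=\sum_{k<0}(X\otimes e_k)\,e_k^*(z)\ \in\ R(\g\otimes K),\\
X_-&=\sum_{0\le k<Nn}(X\otimes e_k)\,e_k^*(z)\ \in\ \varphi^{-N}R(\g\otimes R/\varphi^NR).
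\end{align*}
These series represent $f\mapsto X\otimes f_\pol$ and $f\mapsto X\otimes f_\reg \bmod\varphi^N$ respectively. In particular they do not depend on the Newton basis.

A \emph{word} is a formal product $w=X^1_{-j_1-1}\cdots X^p_{-j_p-1}$ with $X^s\in\g$ and $j_s\ge0$. Its \emph{length} is $p$ and its \emph{weight} is $p+\sum j_s$.

\begin{defi}
Define $y_N(w)\in K(M_N)$ by $y_N(\emptyset)=1$ and
\begin{equation}\label{recursion}
y_N(X_{-j-1}w)=\frac{\partial_z^jX_+}{j!}\cdot y_N(w)+y_N(w)\cdot\frac{\partial_z^jX_-}{j!},
\end{equation}
using the left and right actions on $M_N$. The projection $M_{N+1}\to M_N$ respects both actions, so it sends $y_{N+1}(w)$ to $y_N(w)$. For $f\in K$ we may therefore set
\[
Y(w)(f)=\Big(\int y_N(w)f\Big)_N\in\Ut .
\]
We extend $Y$ to linear combinations of words.
\end{defi}

For $(\C,t)$ we have $e_k=t^k$, and \eqref{recursion} is the usual normally ordered product, applied to $1\in M_N$. So $Y_0(w)(t^m)$ is the usual $m$-th Fourier coefficient of the vector $w|0\rangle$ of the vacuum module $V^{\kappa_c}(\g)$.

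Let $\mathbf x\in\g^*\otimes\varphi^{-N}R(\gr M_N)$ be the element for which $\langle\mathbf x,X\rangle$ represents $f\mapsto X\otimes f\in\gr_1M_N$.

\begin{prop}\label{fields}
Let $w$ be a word of weight $d$ and length $p$.
\begin{enumerate}
\item We have $Y(w)(\varphi^{Nd}R)\subset U_N$. In particular $Y(w):K\to\Ut$ is continuous.
\item The coefficients of $y_N(w)$ have PBW degree at most $p$. If $p=d$, so that $w=X^1_{-1}\cdots X^d_{-1}$, the symbol of $y_N(w)$ in degree $d$ is $\prod_s\langle\mathbf x,X^s\rangle$.
\item The map $Y(w)$ commutes with base change and is unaffected by a change of equation.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The series $\partial^jX_+$ has no pole, and $\partial^jX_-$ has a pole of order at most $N+j\le N(j+1)$ along $\varphi$. By induction, $y_N(w)\in\varphi^{-Nd}R(M_N)$.

(2) Both actions become multiplication on $\gr M_N$, and the images of $X_+$ and $X_-$ in $K(\gr_1M_N)$ add up to $\langle\mathbf x,X\rangle$. Now use induction on $p$.

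(3) Compatibility with base change is visible in the formulas for $X_\pm$. For a change of equation, suppose that $\varphi^N$ divides $\psi^{N'}$. The projection from the module $M_{N'}$ of $\psi$ to the module $M_N$ of $\varphi$ respects both actions. The series $X_\pm$ correspond, since they are characterized by the maps they represent. Hence the projection sends $y_{N'}(w)$ to $y_N(w)$.
\end{proof}

\subsection{Central elements}\label{central}

Let $2=d_1\le\dots\le d_\ell$ be the degrees of the basic invariants of $\g$, which are also those of $\Lg$. An oper on $D^*$ has canonical coordinates $c_1,\dots,c_\ell\in\C((t))$, recalled in \S\ref{canonical}. Let $v_i(f)$ be the function $\int c_if$. The isomorphism of Theorem \ref{FF} has the following explicit form; see \cite[\S4.3]{Fre} and \cite[\S3.7]{BD}.

\begin{thm}[Feigin--Frenkel]\label{FFexplicit}
There are vectors $S_i\in V^{\kappa_c}(\g)$ of weight $d_i$, for $1\leq i\leq\ell$, with the following properties.
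\begin{enumerate}
\item Their PBW symbols in degree $d_i$, regarded as elements $P_i\in\Sym^{d_i}\g$, freely generate $\C[\g^*]^{\g}$.
\item For $f\in\C((t))$ we have $\Phi_0(v_i(f))=Y_0(S_i)(f)$. In particular these elements lie in $Z_0$ and generate a dense subalgebra of it.
\end{enumerate}
\end{thm}

Fix an expression of each $S_i$ as a combination of words of weight $d_i$. For any pair $(B,\varphi)$ and any $f\in K$, write $S_i(f)=Y(S_i)(f)$.

\begin{corollary}\label{arecentral}
For $f\in K_n$ we have
\begin{equation}\label{key}
\pi_r\big(S_i(f)\big)=\big(\id_{C_r}\otimes Y_0(S_i)\big)(\pi_rf).
\end{equation}
Consequently $S_i(f)\in Z_n$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{fields}(3) to the base change $A\to C_r$, the change of equation from $\varphi_n$ to $t$, and the base change $\C\to C_r$. This gives \eqref{key}. Centrality follows from Theorem \ref{FFexplicit}(2) and Lemma \ref{reduction}.
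\end{proof}

\section{Algebraic description of the center}

For a pair $(B,\varphi)$ let
\[
O_N=\Sym_B\Big(\bigoplus_{i=1}^\ell K/\varphi^{Nd_i}R\Big),\qquad \Oc=\varprojlim_NO_N .
\]
Write $v_i(f)$ for the generator given by $f\in K$ in the $i$-th summand, and give it degree $d_i$. Like $\Ut$, the algebra $\Oc$ commutes with base change and is unaffected by a change of equation.

In the rest of this section the pair is $(A,\varphi_n)$. By Corollary \ref{arecentral}, the rule $v_i(f)\mapsto S_i(f)$ defines a homomorphism $\Sym_A(K^\ell)\to Z_n$. By Proposition \ref{fields}(1) it induces linear maps $\Phi_N:O_N\to M_N$. Since the center is closed, their limit is a continuous homomorphism
\[
\Phi:\Oc\to Z_n,\qquad v_i(f)\mapsto S_i(f).
\]

\subsection{A splitting}

We use Kostant's theorem \cite{Kos} that the map $(P_1,\dots,P_\ell):\g^*\to\C^\ell$ has a polynomial section $s$.

\begin{prop}\label{split}
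The map $\Phi_N:O_N\to M_N$ has an $A$-linear left inverse.
\end{prop}

\begin{proof}
By Proposition \ref{fields}(2), the class of $S_i(f)$ in $M_N$ has degree at most $d_i$, and its symbol in that degree is $\int P_i(\mathbf x)f$. If two central elements are congruent modulo $U_N$ to $u,u'\in U'$, then their product is congruent to $u'u$. So for $x\in O_N$ homogeneous of degree $d$, the element $\Phi_N(x)$ has degree at most $d$ and symbol $\sigma(x)$, where $\sigma$ is the homomorphism of graded algebras
\[
\sigma:O_N\to\gr M_N,\qquad v_i(f)\mapsto\int P_i(\mathbf x)f .
\]

We first find a left inverse of $\sigma$. Let $c_i\in\varphi^{-Nd_i}R(O_N)$ represent $f\mapsto v_i(f)$, and set
\[
\eta=\varphi^{-N}s\big(\varphi^{Nd_1}c_1,\dots,\varphi^{Nd_\ell}c_\ell\big)\in\g^*\otimes\varphi^{-N}R(O_N).
\]
Since $P_i$ is homogeneous of degree $d_i$, we have $P_i(\eta)=c_i$. The rule $X\otimes f\mapsto\int\langle\eta,X\rangle f$ defines an algebra homomorphism $\rho:\gr M_N\to O_N$, and $\rho(\mathbf x)=\eta$ by Lemma \ref{dual}. Therefore
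\[
\rho\sigma(v_i(f))=\int P_i(\eta)f=v_i(f),
\]
so that $\rho\sigma=\id$.

Now define a linear map $\lambda:M_N\to O_N$ on the PBW basis. It sends a monomial of degree $d$, with symbol $b$, to the component of degree $d$ of $\rho(b)$. For $x$ homogeneous, $\lambda\Phi_N(x)$ equals $x$ plus terms of lower degree. Hence $\lambda\Phi_N$ is invertible, and $(\lambda\Phi_N)^{-1}\lambda$ is a left inverse of $\Phi_N$.
\end{proof}

\subsection{Generators of the center}

\begin{thm}\label{algebraic}
The map $\Phi:\Oc\to Z_n$ is an isomorphism of topological algebras. For every $N\geq 1$, the quotient $Z_n/(Z_n\cap U_N)\simeq O_N$ is the polynomial algebra over $A$ on the $S_i(e_k)$ with $k<Nnd_i$.
\end{thm}

\begin{proof}
Let $u\in Z_n$, and let $u_N$ be its class in $M_N$. By Lemma \ref{reduction}, $\pi_r(u)$ lies in $C_r\otimes Z_0$. By Theorem \ref{FFexplicit}(2), it is therefore a limit of polynomials over $C_r$ in the $Y_0(S_i)(f)$. Each such polynomial lies in $\pi_r\Phi(\Oc)$, by \eqref{key} and the surjectivity of $K_n\to C_r((t))$. Thus
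\[
u_N\in\Phi_N(O_N)+\m^rM_N\qquad\text{for every }r .
\]
By Proposition \ref{split} there is a linear projector $q$ of $M_N$ with kernel $\Phi_N(O_N)$. Then $q(u_N)\in\bigcap_r\m^rM_N=0$, so $u_N\in\Phi_N(O_N)$.

Hence the injective map $\Phi_N$ identifies $O_N$ with the image $Z_n/(Z_n\cap U_N)$ of $Z_n$ in $M_N$. Since $Z_n$ is closed in $\Ut$, the first assertion follows on passing to the limit. The list of generators comes from Lemma \ref{dual}.
\end{proof}

\section{Identification with functions on opers}

\subsection{Canonical forms}\label{canonical}

Let $\mathfrak b\subset\Lg$ be a Borel subalgebra with nilradical $\mathfrak n$, and let $f_\alpha$ be the negative simple root vectors. Complete $p_{-1}=\sum f_\alpha$ to the principal $\mathfrak{sl}_2$-triple with raising element $p_1$. The space $\ker\ad p_1$ has a basis $u_1=p_1,u_2,\dots,u_\ell$, with $u_i$ of principal degree $d_i-1$.

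Given a pair $(B,\varphi)$ and a commutative $B$-algebra $B'$, a $B'$-family of opers is a gauge class of operators
\[
\partial_t+\sum_\alpha\psi_\alpha f_\alpha+b,\qquad \psi_\alpha\in K(B')^\times,\quad b\in\mathfrak b\otimes K(B').
\]
The gauge group consists of the $K(B')$-points of the Borel subgroup of the adjoint group. Each class contains a unique operator
\[
\partial_t+p_{-1}+\sum_ic_iu_i,\qquad c_i\in K(B').
\]
This is the lemma of Drinfeld and Sokolov (\cite{DS}, \cite[\S4.2]{Fre}), whose proof works over any differential $\C$-algebra. Indeed, a unique element of the torus makes all $\psi_\alpha$ equal to $1$. Then $\mathfrak b=\ker\ad p_1\oplus[p_{-1},\mathfrak n]$, with $\ad p_{-1}$ injective on $\mathfrak n$, determines the unipotent gauge transformation uniquely, one principal degree at a time.

By Lemma \ref{dual}, the opers with $c_i\in\varphi^{-Nd_i}R(B')$ for all $i$ are the $B'$-points of $\Spec O_N$. So $\Oc$ is the algebra of functions on the ind-scheme of opers, and $v_i(f)$ is the function $\int c_if$. In particular $\Oc=A_n[\Op_{\Lg}(D_n)]$ for the pair $(A_n,\varphi_n)$. As for $\Ut$, we have reduction maps $\pi_r:\Oc\to C_r\otimes\Oc_0$.

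\subsection{Action of derivations}

The Lie algebra $\Der K=K\partial_t$ acts on $\Ut$ and on $\Oc$ by continuous derivations. On $\Ut$ the action is given by $\xi\partial_t\cdot(X\otimes f)=X\otimes\xi f'$. On opers, the standard law for changes of coordinate \cite[\S4.2]{Fre} says that $c_i$ varies by $\xi c_i'+d_i\xi'c_i-\frac12\delta_{i1}\xi'''$. The contragredient action on functions is therefore
\begin{equation}\label{action}
\xi\partial_t\cdot v_i(f)=v_i\big(\xi f'-(d_i-1)\xi'f\big)+\tfrac12\delta_{i1}\int\xi'''f .
\end{equation}
Both actions are $B$-linear in $\xi$, commute with base change, and are unaffected by a change of equation.

\begin{thm}\label{opers}
The isomorphism $\Phi:A_n[\Op_{\Lg}(D_n)]\to Z_n$ is the unique map such that $\pi_r\Phi=(\id\otimes\Phi_0)\pi_r$ for all $r$. It is $\Der K_n$-equivariant.
\end{thm}

\begin{proof}
The relation holds on the $v_i(f)$ by \eqref{key} and Theorem \ref{FFexplicit}(2). Both sides are continuous homomorphisms, so it holds everywhere. Uniqueness follows from Lemma \ref{reduction}. In particular $\Phi$ does not depend on the chosen expressions of the $S_i$.

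Let $\theta\in\Der K_n$, and let $\theta_r\in C_r\otimes\Der\C((t))$ be its reduction. By Theorem \ref{FF} and $C_r$-linearity, $\id\otimes\Phi_0$ commutes with $\theta_r$. So for $x\in\Oc$ and every $r$,
\[
\pi_r(\theta\cdot\Phi x)=\theta_r\cdot(\id\otimes\Phi_0)(\pi_rx)=(\id\otimes\Phi_0)(\theta_r\cdot\pi_rx)=\pi_r\Phi(\theta\cdot x).
\]
By Lemma \ref{reduction}, $\theta\cdot\Phi x=\Phi(\theta\cdot x)$.
\end{proof}

\begin{rmk}
The one-point theorem is sometimes stated with equivariance under $\Der\C[[t]]$ only. The form in Theorem \ref{FF} follows by a standard argument. For $L_m=-t^{m+1}\partial_t$, with any $m\in\Z$, and for $v$ in the vacuum module,
\[
L_m\cdot Y_0(v)(f)=\sum_{k\ge-1}\binom{m+1}{k+1}Y_0(L_kv)(t^{m-k}f).
\]
Away from the critical level this is the commutator formula for the Sugawara vector. Modulo each $U_N$ both sides are polynomial in the level, so the formula holds at every level. Its right-hand side involves only the action of $\Der\C[[t]]$, for which $L_{-1}$ is the translation operator, $L_0S_i=d_iS_i$, and $L_kS_i=-3\delta_{i1}\delta_{k2}|0\rangle$ for $k>0$. Substituting these values gives \eqref{action} with $Y_0(S_i)$ in place of $v_i$.
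\end{rmk}

\section{Factorization properties}

We now index the points by a nonempty finite set $I$, and write $A_I$, $\varphi_I$, $\Ut_I$, $Z_I$, $\Oc_I$ and $\Phi_I$.

\subsection{Factorization of enveloping algebras and opers}

A surjection $I\twoheadrightarrow J$ gives a homomorphism $A_I\to A_J$. The image of $\varphi_I$ differs from $\varphi_J$ only in the multiplicities of its factors, which is a change of equation. Hence
\begin{equation}\label{diag}
A_J\hot_{A_I}\Ut_I=\Ut_J,\qquad A_J\hot_{A_I}\Oc_I=\Oc_J .
\end{equation}

For a decomposition $I=I_1\sqcup I_2$ into nonempty subsets, let $B$ be the ring obtained from $A_I$ by inverting the $a_i-a_j$ with $i\in I_1$ and $j\in I_2$. Let $K$, $R$, $M_N$, $\Ut$, $\Oc$, $Y$ refer to $(B,\varphi_I)$. The same symbols with a superscript $\nu\in\{1,2\}$ will refer to $(B,\varphi_{I_\nu})$. The polynomials $\varphi_{I_1}$ and $\varphi_{I_2}$ generate the unit ideal of $B[t]$, so the Chinese remainder theorem gives
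\[
R(M)=R^1(M)\times R^2(M),\qquad K(M)=K^1(M)\times K^2(M).
\]
If $g\in K^1$, the rational function $g_\pol\in B[t,\varphi_{I_1}^{-1}]$ has an expansion $\epsilon(g)\in R^2$. Since $(g,0)$ differs from this rational function by an element of $R$, we have
\begin{equation}\label{polar}
(g,0)_\pol=\big(g_\pol,\epsilon(g)\big),\qquad (g,0)_\reg=\big(g_\reg,-\epsilon(g)\big).
\end{equation}
The same holds with the two factors exchanged. In particular the residue of $K$ is the sum of the residues of $K^1$ and $K^2$.

The subspaces $\g\otimes K^1$ and $\g\otimes K^2$ commute, so the PBW theorem gives $M_N=M_N^1\otimes_BM_N^2$. We obtain
\begin{equation}\label{offdiag}
\Ut=\Ut^1\hot_B\Ut^2,\qquad \Oc=\Oc^1\hot_B\Oc^2,
\end{equation}
where $v_i(f)$ corresponds to $v_i(f_1)\otimes1+1\otimes v_i(f_2)$ for $f=(f_1,f_2)$. The identifications \eqref{diag} and \eqref{offdiag} are the factorization structures of the families $\Ut_I$ and $\Oc_I$.

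\subsection{Factorization of fields}

\begin{lemma}\label{additive}
For every word $w$ and every $f=(f_1,f_2)\in K$,
\[
Y(w)(f)=Y^1(w)(f_1)\otimes1+1\otimes Y^2(w)(f_2).
\]
\end{lemma}

\begin{proof}
By symmetry, it suffices to show that the component of $y_N(w)$ in $K^1(M_N)$ is $y^1_N(w)\otimes1$. This is clear for the empty word, and we argue by induction on the length.

Let $\tau\in R^1(\g\otimes R^2)$ represent $g\mapsto X\otimes\epsilon(g)$. By \eqref{polar}, the first components of $X_+$ and $X_-$ are $X_+^1+\tau$ and $X^1_--\tau$, the latter read modulo $\varphi_I^N$. Left and right multiplication by an element of $\g\otimes R^2$ agree on $M^1_N\otimes1$. So the two terms containing $\tau$ in \eqref{recursion} cancel, and what remains is the recursion for $y^1_N$.
\end{proof}

\subsection{Factorization maps}

\begin{thm}\label{fact}
The identifications \eqref{diag} and \eqref{offdiag} of enveloping algebras restrict to isomorphisms
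\[
A_J\hot_{A_I}Z_I=Z_J,\qquad B\hot_{A_I}Z_I=(B\hot_{A_{I_1}}Z_{I_1})\hot_B(B\hot_{A_{I_2}}Z_{I_2}).
\]
These make the $Z_I$ a factorization algebra, and the $\Phi_I$ form an isomorphism of factorization algebras.
\end{thm}

\begin{proof}
By Proposition \ref{split} and Theorem \ref{algebraic}, the image of $Z_I$ in each $M_N$ is a direct summand. Split injections are preserved by base change and by tensor products. So each algebra in the statement is a closed subalgebra of the corresponding completed enveloping algebra. It is the isomorphic image of the corresponding algebra of functions on opers, under a base change of $\Phi$ or a completed tensor product of two such maps.

It therefore suffices to prove that, under \eqref{diag} and \eqref{offdiag},
\[
A_J\hot\Phi_I=\Phi_J,\qquad B\hot\Phi_I=(B\hot\Phi_{I_1})\hot_B(B\hot\Phi_{I_2}).
\]
All these maps are continuous homomorphisms, so we may compare them on the $v_i(f)$. By Proposition \ref{fields}(3), linearity and continuity, a base change of $\Phi$ sends $v_i(f)$ to the element $S_i(f)$ computed over the new base. The first equality is then the invariance of $S_i(f)$ under a change of equation. The second is Lemma \ref{additive}.

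The compatibilities between successive surjections and decompositions hold for the $Z_I$ by restriction from the $\Ut_I$.
\end{proof}

Theorems \ref{opers} and \ref{fact} together prove Theorem \ref{main}.

\end{document}
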